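\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\chf{{\mathds 1}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\OO{{\mathcal O}}
\newcommand\gal{\mathcal G}
\newcommand\cl{\operatorname{Cl}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
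\newcommand\Aut{\operatorname{Aut}}
\newcommand\enu[1]{\smallskip\newline\makebox[7mm][l]{\rm(#1)}}

\begin{document}

\title[Bost-Connes systems, correspondences, and embeddings]{Bost-Connes systems, correspondences, and embeddings of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Neshveyev and Trifkovi\'c associated with every embedding of number fields an equivariant C$^*$-correspondence between the Bost-Connes systems. We prove a converse. Every almost periodic equivariant correspondence that preserves irreducibility of the low temperature representations determines a unique embedding, and it induces the low temperature KMS-states as that embedding does, up to a Galois symmetry and a scalar. Their functor is therefore fully faithful in this sense. More generally, we determine the induced representations for all almost periodic correspondences of finite length, under an arbitrary change of time scale.

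For the mere existence of an embedding it suffices that a single induced representation has a relative partition function of logarithmic growth. We show that this rate is optimal and that almost periodicity cannot be omitted. As an application, the Hecke C$^*$-algebra of the affine group over $L$ admits a nonzero equivariant homomorphism into the Bost-Connes algebra of $K$ if and only if $K\cong L$.
\end{abstract}


\maketitle

\section*{Introduction}

The system of Bost and Connes \cite{BC} has an analogue $(A_K,\sigma^K)$ for every number field $K$, with partition function $\zeta_K$ and with extremal low temperature KMS-states indexed by $\gal(K^{ab}/K)$ \cite{HP,LLN}. Laca, Neshveyev and Trifkovi\'c proved two structural theorems about these systems. The first realizes a Hecke C$^*$-algebra of the affine group over $K$ as a full corner of $A_K$ \cite[Theorem~2.4]{LNT}. The second makes the construction into a functor, by attaching to an embedding $\sigma\colon K\to L$ an equivariant $A_L$-$A_K$-correspondence $A_\sigma$ \cite[Theorem~4.4]{LNT}. They showed that for $\beta>1$ and $d=[L:\Q]/[K:\Q]$ induction along $A_\sigma$ takes an extremal KMS$_{d\beta}$-state to an extremal KMS$_\beta$-state multiplied by $\zeta_L(\beta)/\zeta_K(d\beta)$, and they asked whether their functor is injective on objects and on morphisms.

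For objects the answer is known. Following the work of Cornelissen and Marcolli \cite{CM}, the field was recovered from the semigroup action underlying $A_K$ in \cite{CdSLMS,CLMS}. Kubota and Takeishi \cite{KT} then recovered this action from K-theory, so that $A_K\cong A_L$ implies $K\cong L$. These results deal with isomorphisms, as does the theorem of Bruce and Takeishi \cite{BT} on a related crossed product. Versions for embeddings are asked for in the introductions of \cite{CM} and \cite{CLMS}. The closest result we know is due to Smit~\cite{Smit}, who characterized embeddings in terms of homomorphisms of groups of Dirichlet characters satisfying a divisibility condition on $L$-series. In this paper we recover embeddings from C$^*$-correspondences. These are not assumed to be invertible or to respect any subalgebra, and no homomorphism of Galois groups or of ideal groups is given in advance.

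We work with almost periodic correspondences, that is, those spanned by eigenvectors of the time evolution. The $A_\sigma$ and the correspondences defined by equivariant homomorphisms are of this kind. If an extremal KMS$_{d\beta}$-state induces to a finite functional, then the mass of this functional is $Z(\beta)\zeta_L(\beta)/\zeta_K(d\beta)$, where $Z$ is a Dirichlet series counting the irreducible summands of an induced representation. For $A_\sigma$ we have $Z=1$. In Theorem~\ref{tembed} we show that $K$ embeds into~$L$ as soon as, for one nonzero almost periodic equivariant correspondence and one extremal state,
$$
\liminf_{\beta\downarrow1/d}\frac{Z(\beta)}{|\log(d\beta-1)|}<\infty .
$$

In Section~\ref{sfull} we allow any ratio $d>0$ of time scales and assume that one induced representation has finite length. Theorem~\ref{tclass} shows that induction is then governed by finitely many homomorphisms built from transfer and restriction maps, and it determines exactly which of them occur. Our main result, Theorem~\ref{tfull}, follows: the functor of \cite{LNT} is fully faithful, if as morphisms we take the almost periodic equivariant correspondences preserving irreducibility, and identify those which act in the same way at low temperature up to symmetry and a shift of energy. In particular the functor is injective on morphisms. In Section~\ref{shecke} we prove a converse to the corner theorem of \cite{LNT}, and we compute the action of the full automorphism group of $(A_K,\sigma^K)$ on KMS-states. The results of \cite{KT,CdSLMS} are not used.

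One would like to have fullness with no condition on the correspondences. We show in Section~\ref{ssharp} that this is false. Whenever $[L:\Q]>[K:\Q]$ there is an equivariant correspondence, not almost periodic, with $Z=1$ for every extremal state. Among almost periodic correspondences, the logarithm above cannot be replaced by any function of faster growth.

The idea behind the positive results is to look at the energy level $\log p$ for a large prime $p$. A prime ideal of $K$ of norm $p$ defines a vector state which is close to a ground state translated by a Frobenius element. On the side of $L$ the corresponding level involves only boundedly many ideals above $p$. Letting $p\to\infty$, we obtain identities in the abelianized Galois group of $L$ which force an embedding.

\bigskip

\section{Algebraic preliminaries}\label{sprelim}

All number fields are subfields of $\bar\Q$. We write $G_K=\gal(\bar\Q/K)$ and $\gal_K=\gal(K^{ab}/K)$, and we normalize the Artin map $r_K$ so that uniformizers go to arithmetic Frobenius elements. Let $J_K$ be the group of fractional ideals, $J_K^+$ the semigroup of integral ideals, and $N$ the absolute norm. Multisets are regarded as integer-valued measures; this gives a meaning to their sums, inequalities and limits.

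The space $Y_K=\gal_K\times_{\hat\OO^*}\hat\OO$ is the quotient of $\gal_K\times\hat\OO$ by the group $\{(r_K(u)^{-1},u)\mid u\in\hat\OO^*\}$. It is a compact commutative monoid \cite{Yal,CLMS}, whose group of units we identify with $\gal_K$ via $\gamma\mapsto(\gamma,1)$. It is the inverse limit of the finite monoids $Y_{K,\fm}=\cl_\fm(K)\times_{\hat\OO^*}\OO/\fm$, where the narrow ray class group $\cl_\fm(K)$ is viewed as a quotient of $\gal_K$. For $\fa\in J_K^+$ generated by a finite idele $a$, put $[\fa]=(r_K(a)^{-1},a)\in Y_K$. Multiplication by $[\fa]$ is injective, and the sets $[\fa]\gal_K$ are pairwise disjoint. If $\fa$ is prime to $\fm$, then the image of $[\fa]$ in $Y_{K,\fm}$ is the inverse of the ray class of $\fa$.

\smallskip

Fix number fields $K$ and $L$, and a finite Galois extension $M$ of $\Q$ containing both. Let $\Omega_L$ be the $G_\Q$-set of embeddings $L\to\bar\Q$. We call the elements $D\in\Z[\Omega_L]$ \emph{cycles}. The degree of a cycle is the sum of its coefficients, and a cycle is effective if they are nonnegative. Let $\Delta_d$ be the finite set of effective cycles of degree $d$, which is empty unless $d$ is an integer. We denote by $\Delta_d^g$ the subset fixed by $g\in G_\Q$, and by $G_D\supset G_M$ the stabilizer of $D$ in $G_\Q$.

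Extend every $\tau\in\Omega_L$ to $\bar\tau\in G_\Q$, and put
$$
V_D(g)=\prod_{\tau\in\Omega_L}\big((\overline{g\tau})^{-1}g\,\bar\tau\big)^{D(\tau)}\Big|_{L^{ab}}\ \ \hbox{for}\ \ g\in G_D.
$$
The expression in parentheses is a $G_L$-valued cocycle. Hence $V_D\colon G_D\to\gal_L$ is a continuous homomorphism which does not depend on the chosen extensions. For $u\in G_M$ and $s\in G_\Q$ we have
\begin{equation}\label{econj}
V_{D+D'}(u)=V_D(u)V_{D'}(u)\ \ \hbox{and}\ \ V_D(s^{-1}us)=V_{sD}(u).
\end{equation}

By a Frobenius element at a prime number $p$ we mean a geometric one, that is, an element of a decomposition group over $p$ in $G_\Q$ which induces the inverse of $t\mapsto t^p$ on the residue field. We write $p_i\leadsto g$ if $p_i\to\infty$ and there are Frobenius elements $g_i$ at $p_i$ with $g_i\to g$. By the Chebotarev density theorem such a sequence exists for every $g\in G_\Q$, and it can be chosen outside any set of primes of Dirichlet density zero. The next lemma refines the approximation of units by large primes used in \cite[Section~4]{CLMS}.

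\begin{lemma}\label{lfrob}
If $p_i\leadsto g$, then for large $i$ the integral ideals of $L$ of norm $p_i^k$ can be listed without repetition as $\fb_{i,D}$, $D\in\Delta_k^g$, in such a way that $[\fb_{i,D}]\to V_D(g)$ in $Y_L$.
\end{lemma}

\bp
For large $i$ the prime $p_i$ is unramified in $M$ and $g_i|_M=g|_M$. The primes of $L$ over $p_i$ then correspond to the orbits of $g$ in $\Omega_L$, the residue degree being the length of the orbit. If $D$ is the orbit of $\tau$ and has length $f$, then $V_D(g_i)$ is the image of $\bar\tau^{-1}g_i^f\bar\tau\in G_L$, which is a geometric Frobenius element at the corresponding prime $\fb_{i,D}$. Thus $V_D(g_i)=r_L(\varpi_i)^{-1}$ for a uniformizer $\varpi_i$ at this prime, and $[\fb_{i,D}]=(V_D(g_i),\varpi_i)$. Since $p_i\to\infty$, we have $\varpi_i\to1$ in $\hat\OO_L$. The general case follows by multiplicativity.
\ep

The lemma applies to $K$ as well. In particular, if $p_i\leadsto g\in G_K$, then there are primes $\fp_i$ of $K$ of norm $p_i$ such that $[\fp_i]x\to gx$ for all $x\in\gal_K$.

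We will need to know that the maps $V_D$ are independent. The use of the Grunwald-Wang theorem to separate the primes above $p$ is borrowed from \cite{CdSLMS,Smit}.

\begin{lemma}\label{lindep}
Let $D$ be a cycle. Then
\enu{i} if $D\ne0$, the group $V_D(G_M)$ is infinite, so $G_M\cap\ker V_D$ is nowhere dense in $G_\Q$;
\enu{ii} if $D$ is not $G_K$-invariant, the group $V_D(H)$ is infinite, where $H=G_M\cap\ker(G_K\to\gal_K)$.
\end{lemma}

\bp
If $V_D(G_M)$ is finite, then $V_D$ is trivial on $G_{M'}$ for a finite Galois extension $M'\supset M$ of~$\Q$. Let $g$ be a Frobenius element at a prime which splits completely in $M'$. As in the previous proof,
$$
1=V_D(g)=\prod_\tau r_L(\varpi_\tau)^{-D(\tau)},
$$
where the $\varpi_\tau$ are uniformizers at distinct primes of $L$. For an odd prime $\ell$, any finite family of local characters of order dividing $\ell$, at distinct places, comes from a character of $\gal_L$ \cite[Chapter~X, Theorem~5]{AT}. So there is a character which has order $\ell$ on any prescribed $r_L(\varpi_\tau)$ and is trivial on the others. Hence every $D(\tau)$ is divisible by every odd prime, and $D=0$.

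For (ii) take $s\in G_K$ with $sD\ne D$. For $u\in G_M$ we have $s^{-1}usu^{-1}\in H$ and $V_D(s^{-1}usu^{-1})=V_{sD-D}(u)$, so (i) applies.
\ep

Assume now that $D$ is $G_K$-invariant. Then $V_D$ defines a homomorphism $\gal_K\to\gal_L$, and $sD$ makes sense for $s\in\Omega_K=G_\Q/G_K$. For $A\in\Z[\Omega_K]$ put $A\cdot D=\sum_sA(s)\,sD$. By \eqref{econj},
\begin{equation}\label{ecomp}
V_D(V_A(u))=V_{A\cdot D}(u)\ \ \hbox{for}\ \ u\in G_M.
\end{equation}
We call $D$ \emph{nondegenerate} if the map $A\mapsto A\cdot D$ is injective.

For example, an embedding $\sigma\colon K\to L$ defines the cycle $D_\sigma$, the sum of all $\tau$ such that $\tau\sigma$ is the inclusion $K\subset\bar\Q$. This cycle determines $\sigma$, and it is nondegenerate because its translates have disjoint supports. We write $V_\sigma$ for $V_{D_\sigma}$; this is the transfer map defined by $\sigma$.

\begin{lemma}\label{lcycle}
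Let $D\in\Delta_d$, $d>0$, be $G_K$-invariant. Then
\enu{i} $d\ge[L:\Q]/[K:\Q]$, with equality if and only if $D=D_\sigma$ for an embedding $\sigma\colon K\to L$;
\enu{ii} $V_D$ extends to a continuous homomorphism $Y_K\to Y_L$, and there is a homomorphism $n_D\colon J_K\to J_L$ preserving integrality such that $V_D[\fa]=[n_D\fa]$ and $N(n_D\fa)=N(\fa)^d$;
\enu{iii} if $D$ is nondegenerate, then $n_D$ is injective.
\end{lemma}

\bp
For $\tau\in\Omega_L$ put $F=K\tau(L)$. The $G_K$-orbit of $\tau$ has $[F:K]=[F:\tau(L)][L:\Q]/[K:\Q]$ elements. If $F=\tau(L)$, then this orbit is $D_\sigma$ with $\sigma=\tau^{-1}|_K$. This proves (i).

In (ii) we may assume that $D$ is the orbit of $\tau$. Then $V_D$ is the transfer $\gal_K\to\gal_F$ followed by the restriction $\gal_F\to\gal_{\tau(L)}\cong\gal_L$. Define a multiplicative map on finite adeles by $n_D(a)=\tau^{-1}N_{F/\tau(L)}(a)$. By the functoriality of the Artin map $r_L\circ n_D=V_D\circ r_K$ on finite ideles. So $V_D\times n_D$ descends to $Y_K$, and $n_D$ descends to ideals, with the stated properties.

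For $a\in K^*$ and $\tau\in\Omega_L$ we have $\tau(n_Da)=\prod_{s\in\Omega_K}s(a)^{(sD)(\tau)}$. If $n_Da$ is a unit, then $\sum_sv(s(a))\,sD=0$ for every valuation $v\colon\bar\Q^*\to\Q$, and nondegeneracy implies that $a$ is a unit. Thus $n_D$ is injective on principal ideals. These have finite index in the torsion-free group $J_K$, and (iii) follows.
\ep

\bigskip

\section{Induced representations}\label{sind}

The Bost-Connes algebra is $A_K=\chf_{Y_K}(C_0(X_K)\rtimes J_K)\chf_{Y_K}$, where $X_K=\gal_K\times_{\hat\OO^*}{\mathbb A}_{K,f}$ and $\fa\in J_K^+$ acts by multiplication by $[\fa]$. It is the closed span of the elements $fu_\fg$ with $\fg\in J_K$ and $f\in C(Y_K\cap\fg Y_K)$, and it is generated by $C(Y_K)$ and the isometries $\mu_\fa=u_\fa\chf_{Y_K}$. The dynamics is $\sigma^K_t(fu_\fg)=N(\fg)^{it}fu_\fg$.

A covariant representation is a representation $\pi$ together with a positive nonsingular self-adjoint operator $R$ such that $R^{it}\pi(a)R^{-it}=\pi(\sigma^K_t(a))$. We call the eigenvalues of $R$ \emph{weights}. For $x\in\gal_K$ and $w>0$, define a covariant representation $\pi_{x,w}=(\pi_x,wR_K)$ on $\ell^2(J_K^+)$ by
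$$
\pi_x(f)\delta_\fa=f([\fa]x)\delta_\fa,\ \ \pi_x(\mu_\fb)\delta_\fa=\delta_{\fa\fb},\ \ R_K\delta_\fa=N(\fa)\delta_\fa.
$$
The representations $\pi_x$ are irreducible, faithful and pairwise inequivalent \cite[Section~3.2]{Tak}. For $\beta>1$ their Gibbs states $\varphi_{\beta,x}$ are exactly the extremal KMS$_\beta$-states \cite[Theorem~2.1]{LLN}. We write $\delta_1$ for $\delta_\OO$.

We call a covariant representation of $A_L$ \emph{discrete} if it is equivalent to a direct sum $\bigoplus_j\pi_{y_j,w_j}$. The number of summands is its \emph{length}, and $Z(\beta)=\sum_jw_j^{-\beta}$ is its \emph{relative partition function}, so that $\Tr(R^{-\beta})=Z(\beta)\zeta_L(\beta)$ for $\beta>1$. A representation of finite length is always understood to be discrete.

In any covariant representation $C(Y_L)$ preserves the weight spaces. If the space of weight $\lambda$ is finite dimensional, we denote by $\Sigma(\lambda)$ the multiset of points of $Y_L$ by which $C(Y_L)$ acts on it. In the discrete case
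\begin{equation}\label{esigma}
\Sigma(\lambda)=\{[\fb]y_j\mid \fb\in J_L^+,\ w_jN(\fb)=\lambda\}.
\end{equation}

\begin{lemma}\label{ldisc}
Assume that a covariant representation of $A_L$ is a direct sum of finite dimensional weight spaces, and that every $\Sigma(\lambda)$ lies in $\bigcup_\fb[\fb]\gal_L$. Then the representation is discrete, and the multiplicity of $\pi_{y,w}$ equals that of $y$ in $\Sigma(w)$. The second assumption follows from the first if the weights are bounded away from zero.
\end{lemma}

\bp
Consider the joint eigenvectors of $R$ and $C(Y_L)$ whose character lies in $\gal_L$, and choose among them an orthonormal basis $\{v_j\}$ of their closed span. The vectors $\mu_\fb v_j$ are orthonormal, since the sets $[\fb]\gal_L$ are disjoint. If $v$ is a joint eigenvector with character $[\fb]y$, then $v=\mu_\fb\mu_\fb^*v$, and $\mu_\fb^*v$ has character $y$. So the $\mu_\fb v_j$ form a basis, which gives the decomposition.

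If $v$ has weight $\lambda$ and character $z\in[\fb]Y_L$, then $\mu_\fb^*v\ne0$ has weight $\lambda/N(\fb)$. When the weights are bounded away from zero, $z$ is therefore divisible by only finitely many ideals, and so it lies in some $[\fb]\gal_L$.
\ep

Let $d>0$. By a \emph{correspondence of degree $d$ from $K$ to $L$} we mean a right Hilbert $A_K$-module $E$, with a unital left action of $A_L$ by adjointable operators and a strongly continuous one-parameter group of isometries $U$, such that
$$
U_t(a\xi)=\sigma^L_t(a)U_t\xi\ \ \hbox{and}\ \ \langle U_t\xi,U_t\eta\rangle=\sigma^K_{dt}(\langle\xi,\eta\rangle).
$$
For $d=[L:\Q]/[K:\Q]$ these are, up to a reparametrization of $U$, the morphisms considered in \cite[Section~4]{LNT}, and we call them \emph{equivariant}. We say that $E$ is \emph{almost periodic} if it is the closed span of the spaces $E(\lambda)=\{\xi\mid U_t\xi=\lambda^{it}\xi\ \hbox{for all}\ t\}$, $\lambda>0$.

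For $x\in\gal_K$ consider the induced covariant representation of $A_L$ on
$$
E_x=E\otimes_{\pi_x}\ell^2(J_K^+),\ \ R^{it}=U_t\otimes R_K^{idt}.
$$
We use the notation $E_x(\lambda)$, $\Sigma_x(\lambda)$ and $Z_x$ for its weight spaces, multisets and relative partition function. Since $\pi_x$ is faithful, $E\ne0$ implies $E_x\ne0$ for every $x$.

These representations describe the induction of KMS-states. Recall from \cite[Theorem~3.2]{LN} that $\Ind^U_E\varphi$ is the strictly lower semicontinuous extension of the unique KMS$_\beta$-weight on the compact operators on $E$ which takes the value $\varphi(\langle U_{i\beta/2}\xi,U_{i\beta/2}\xi\rangle)$ on $\theta_{\xi,\xi}$. For $\varphi=\varphi_{d\beta,x}$ the weight $\zeta_K(d\beta)^{-1}\Tr((\,\cdot\otimes1)R^{-\beta})$ has these properties. If it is finite, then $E_x$ is discrete by Lemma~\ref{ldisc}, say $E_x\cong\bigoplus_j\pi_{y_j,w_j}$, and
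\begin{equation}\label{ekms}
(\Ind^U_E\varphi_{d\beta,x})|_{A_L}=\frac{\zeta_L(\beta)}{\zeta_K(d\beta)}\sum_jw_j^{-\beta}\varphi_{\beta,y_j}\qquad(\beta>1,\ d\beta>1).
\end{equation}

The next two lemmas relate low weights in one $E_x$ to high weights in another.

\begin{lemma}\label{lsemi}
Let $E$ be almost periodic. Assume that $x,x_i\in\gal_K$ and $\fa_i\in J_K^+$ satisfy $[\fa_i]x_i\to x$. Then
\enu{i} the vectors $\xi\otimes\delta_1$ with $\xi\in E(\lambda)$ are dense in $E_x(\lambda)$;
\enu{ii} for $\xi,\eta\in E$ we have $\langle\xi\otimes\delta_{\fa_i},\eta\otimes\delta_{\fa_i}\rangle_{E_{x_i}}\to\langle\xi\otimes\delta_1,\eta\otimes\delta_1\rangle_{E_x}$, while $\langle\xi\otimes\delta_{\fa_i},\eta\otimes\delta_{\fa_i'}\rangle_{E_{x_i}}\to0$ if $\fa_i^{-1}\fa_i'$ leaves every finite subset of $J_K$;
\enu{iii} for every clopen set $W\subset Y_L$,
$$
\dim\chf_WE_x(\lambda)\le\liminf_i\dim\chf_WE_{x_i}(\lambda N(\fa_i)^d).
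$$
In particular, if the multisets $\Sigma_{x_i}(\lambda N(\fa_i)^d)$ are defined and converge to a finite multiset $\Sigma$, then $E_x(\lambda)$ is finite dimensional and $\Sigma_x(\lambda)\le\Sigma$.
\end{lemma}

\bp
Part (i) holds because $\xi\otimes\delta_\fa=\xi\mu_\fa\otimes\delta_1$ and $E(\lambda)\mu_\fa\subset E(\lambda N(\fa)^d)$. The inner products in (ii) are matrix coefficients of $b=\langle\xi,\eta\rangle\in A_K$. The corresponding statements about matrix coefficients are clear for $b=fu_\fg$, and they follow for all $b$ by approximation.

If $\dim\chf_WE_x(\lambda)\ge r$, then by (i) there are $\xi_1,\dots,\xi_r\in\chf_WE(\lambda)$ such that the vectors $\xi_k\otimes\delta_1$ are orthonormal. By (ii) the vectors $\xi_k\otimes\delta_{\fa_i}\in\chf_WE_{x_i}(\lambda N(\fa_i)^d)$ are linearly independent for large $i$.
\ep

\begin{lemma}\label{lold}
Consider a representation $\bigoplus_j\pi_{y_j,w_j}$ with only finitely many $w_j$ below any given bound. Fix $\lambda>0$ and a rational number $d>0$. Call $j$ old if $w_j\le\lambda$, and new otherwise. Then
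\enu{i} for every new $j$ there is at most one prime $p$ such that $\lambda p^d/w_j$ is an integer;
\enu{ii} if $p_i\leadsto g$, the contribution of the old indices to $\Sigma(\lambda p_i^d)$ converges to $\sum_{D\in\Delta_d^g}V_D(g)\Sigma(\lambda)$.
\end{lemma}

\bp
Suppose that $\lambda p^d/w_j$ is an integer for two distinct primes $p$ and $p'$. Then $(p/p')^d\in\Q$, so $d$ is an integer, and $\lambda/w_j\in\Z[1/p]\cap\Z[1/p']=\Z$. This proves (i). It also shows that for large $p$ an old index can contribute only if $d$ and $\lambda/w_j$ are integers. For $p>\lambda/w_j$ an ideal of norm $\lambda p^d/w_j$ is then uniquely a product of ideals of norms $\lambda/w_j$ and $p^d$. So (ii) follows from \eqref{esigma} and Lemma~\ref{lfrob}.
\ep

\bigskip

\section{From correspondences to embeddings}\label{sembed}

Let $E$ be a correspondence of degree $d$ from $K$ to $L$. If $E_x$ is discrete, put
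$$
c(x)=\liminf_{\beta\downarrow1/d}\frac{Z_x(\beta)}{|\log(d\beta-1)|}\in[0,+\infty].
$$
Some bound on $Z_x$ is needed to relate the two fields. Indeed, for all $K$, $L$ and $d$ the module $\ell^2(J_L^+)\otimes A_K$, with the left action $\pi_1\otimes1$, is an almost periodic correspondence of degree $d$, and for it $Z_x(\beta)=\zeta_K(d\beta)$.

\begin{proposition}\label{pcycle}
Let $E\ne0$ be almost periodic of rational degree $d$. If $E_x$ is discrete and $c(x)<\infty$ for some $x\in\gal_K$, then $\Delta_d$ contains a $G_K$-invariant cycle.
\end{proposition}

\bp
Assume that there is no such cycle. We will show that for every $x$ as in the statement there is $x'\in\gal_K$ such that $E_{x'}$ is discrete and
\begin{equation}\label{eclaim}
Z_{x'}(1/d)\le[K:\Q]\,c(x).
\end{equation}
This gives a contradiction. Indeed, \eqref{eclaim} implies $c(x')=0$, and a second application produces $x''$ with $E_{x''}=0$.

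Write $E_x\cong\bigoplus_j\pi_{y_j,w_j}$. Since $c(x)<\infty$, only finitely many $w_j$ lie below any given bound. Let $\Lambda\subset\R^*_+$ be the countable group generated by the $w_j$ and by the numbers $p$ and $p^d$ for all primes $p$. If $0\ne\xi\in E(\lambda)$, then some $\xi\otimes\delta_\fa$ is nonzero in $E_x$, whence $\lambda\in\Lambda$. So the weights of all the $E_{x'}$ lie in $\Lambda$.

For a prime $p$ and $\lambda\in\Lambda$, let $n_p(\lambda)$ be the number of $j$ with $w_j=\lambda p^d$. Let $b_p(\lambda)$ be the largest integer of the form $\lambda p^d/w_j$ with $w_j>\lambda$, or $0$ if there is none. For a finite set $F\subset\Lambda$ the numbers $\lambda p^d$, with $\lambda\in F$ and $p$ large, are pairwise distinct. Hence
\begin{equation}\label{en}
\sum_{\lambda\in F}\lambda^{-s/d}\sum_pn_p(\lambda)p^{-s}\le Z_x(s/d)+O(1)\ \ \hbox{as}\ \ s\downarrow1.
\end{equation}
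If $b_p(\lambda)>B\ge1$, then $p^{-s}\le(\lambda/B)^{s/d}w_j^{-s/d}$ for a new index $j$ with $\lambda p^d/w_j\in\Z$. By Lemma~\ref{lold}(i) this index determines $p$. Hence
\begin{equation}\label{eb}
\sum_{p\colon b_p(\lambda)>B}p^{-s}\le(\lambda/B)^{s/d}Z_x(s/d).
\end{equation}

Put $P(s)=\sum_pp^{-s}$, so that $P(s)\sim|\log(s-1)|$, and put $\bar\N=\{0,1,\dots,\infty\}$. Fix a Frobenius element $g_p$ at every $p$. Choose $p$ with probability $p^{-s}/P(s)$, and independently choose $k\in G_\Q$ according to the Haar measure. Let $\nu_s$ be the distribution of
$$
(kg_pk^{-1},n_p,b_p)\in G_\Q\times\bar\N^\Lambda\times\bar\N^\Lambda.
$$
This space is compact and metrizable. Take a sequence $s_m\downarrow1$ such that $Z_x(s_m/d)/P(s_m)\to c(x)$ and $\nu_{s_m}$ converges weakly to a measure $\nu$. By the Chebotarev density theorem the first marginal of $\nu$ is the Haar measure. By \eqref{en}, \eqref{eb} and lower semicontinuity,
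\begin{equation}\label{eint}
\int\sum_{\lambda\in\Lambda}\lambda^{-1/d}n(\lambda)\,d\nu(g,n,b)\le c(x)\ \ \hbox{and}\ \ \nu\{b(\lambda)>B\}\le(\lambda/B)^{1/d}c(x).
\end{equation}
So almost surely all $n(\lambda)$ and $b(\lambda)$ are finite.

Let $(g,n,b)$ be a point in the support of $\nu$ with $g\in G_K$ and with all $n(\lambda)$ and $b(\lambda)$ finite. The probability of any given prime tends to zero as $s\downarrow1$, so there are primes $p_i\leadsto g$ with $n_{p_i}\to n$ and $b_{p_i}\to b$. Passing to a subsequence, we may assume that for every $\lambda\in\Lambda$ the multisets $\{y_j\mid w_j=\lambda p_i^d\}$ converge to a multiset $S(\lambda)$ of $n(\lambda)$ points of $\gal_L$. For large $i$ the contribution of the new indices to $\Sigma_x(\lambda p_i^d)$ consists of the points $[\fb]y_j$ with $N(\fb)\le b(\lambda)$ and $w_j=\lambda p_i^d/N(\fb)$. Apply Lemma~\ref{lsemi} to primes $\fp_i$ of norm $p_i$ with $[\fp_i]x\to gx$, and use Lemma~\ref{lold}(ii) for the old indices. We find that every $E_{gx}(\lambda)$ is finite dimensional and
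\begin{equation}\label{etwo}
\Sigma_{gx}(\lambda)\le\sum_{D\in\Delta_d^g}V_D(g)\Sigma_x(\lambda)+\sum_{N(\fb)\le b(\lambda)}[\fb]\,S(\lambda/N(\fb)).
\end{equation}

We claim that almost surely the first sum can be omitted. Fix $\lambda\in\Lambda$, $z\in\Sigma_x(\lambda)$ and $D\in\Delta_d$. Let $C$ be the set of $g\in G_K\cap G_D$ such that $E_{gx}(\lambda)$ is finite dimensional and $V_D(g)z\in\Sigma_{gx}(\lambda)$. This set is Borel, since the functions $g\mapsto\dim\chf_WE_{gx}(\lambda)$ are lower semicontinuous. The point $gx$ is constant on every coset of the group $H$ of Lemma~\ref{lindep}(ii), and $z$ has trivial stabilizer in $\gal_L$. Therefore $C$ meets every coset of $H$ in finitely many cosets of $H\cap\ker V_D$. Since $D$ is not $G_K$-invariant, this subgroup has infinite index in $H$. By Fubini's theorem $C$ has Haar measure zero. There are only countably many triples $(\lambda,z,D)$, so the claim follows.

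By Lemma~\ref{ldisc} we conclude that for almost every $(g,n,b)$ with $g\in G_K$ the representation $E_{gx}$ is discrete and $Z_{gx}(1/d)\le\sum_\lambda\lambda^{-1/d}n(\lambda)$. The event $g\in G_K$ has probability $1/[K:\Q]$. So \eqref{eint} gives \eqref{eclaim} for some $x'=gx$.
\ep

\begin{theorem}\label{tembed}
Let $K$ and $L$ be number fields and $d=[L:\Q]/[K:\Q]$. Then $K$ embeds into $L$ if and only if there are a nonzero almost periodic equivariant correspondence $E$ from $K$ to $L$ and a point $x\in\gal_K$ such that $E_x$ is discrete and
$$
\liminf_{\beta\downarrow1/d}\frac{Z_x(\beta)}{|\log(d\beta-1)|}<\infty.
$$
\end{theorem}

\bp
Sufficiency follows from Proposition~\ref{pcycle} and Lemma~\ref{lcycle}(i). Conversely, the correspondence $A_\sigma$ defined by an embedding is almost periodic and has $Z_x=1$; see \cite[Proposition~4.5]{LNT} or the construction at the beginning of the next section.
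\ep

\bigskip

\section{Fullness of the Bost-Connes functor}\label{sfull}

We begin with a way of constructing correspondences with prescribed induced representations. It is an equivariant form of the Stinespring construction.

\begin{lemma}\label{lconstr}
Let $(\rho_x,R)$, $x\in\gal_K$, be covariant representations of $A_L$ on a Hilbert space $\mathcal H$, with the same operator $R$. Let $T\colon\ell^2(J_K^+)\to\mathcal H$ be an isometry and $\psi\in C(Y_K)$ a real function. Assume that for every $a\in A_L$ there is $\Psi(a)\in A_K$ such that, for all $x$ and $t$,
$$
T^*\rho_x(a)T=\pi_x(\Psi(a))\ \ \hbox{and}\ \ R^{it}T=T\pi_x(e^{it\psi})R_K^{idt}.
$$
Then there is a correspondence $E$ of degree $d$ such that $E_x$ is equivalent to the subrepresentation of $(\rho_x,R)$ generated by the range of $T$. If $\psi$ is constant, then $E$ is almost periodic.
\end{lemma}

\bp
As $\pi_x$ is faithful, $\Psi$ is unital and completely positive, and $\Psi(\sigma^L_t(a))=e^{it\psi}\sigma^K_{dt}(\Psi(a))e^{-it\psi}$. Let $E$ be the separated completion of $A_L\otimes A_K$ with respect to $\langle a\otimes b,a'\otimes b'\rangle=b^*\Psi(a^*a')b'$. Put
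$$
U_t(a\otimes b)=\sigma^L_t(a)\otimes e^{it\psi}\sigma^K_{dt}(b).
$$
The identity for $\Psi$ shows that $(E,U)$ is a correspondence of degree $d$. The map $a\otimes b\otimes v\mapsto\rho_x(a)T\pi_x(b)v$ is an isometry $E_x\to\mathcal H$ intertwining the covariant representations. For constant $\psi$, the tensor product of eigenvectors of $\sigma^L$ and $\sigma^K$ is an eigenvector of $U$.
\ep

We call $(D,c,w)$ a \emph{triple of degree $d$} if $D\in\Delta_d$ is $G_K$-invariant and nondegenerate, $c\in\gal_L$ and $w>0$. Given a triple, take $(\rho_x,R)=\pi_{cV_D(x),w}$, $T\delta_\fa=\delta_{n_D\fa}$ and $\psi=\log w$. By Lemma~\ref{lcycle} the assumptions of Lemma~\ref{lconstr} hold, with
$$
\Psi(fu_\fg)=\begin{cases}\chf_{Y_K}f(cV_D(\cdot))u_\fh\chf_{Y_K}&\hbox{if}\ \fg=n_D\fh,\\0&\hbox{if}\ \fg\notin n_D(J_K).\end{cases}
$$
We get an almost periodic correspondence with $E_x\cong\pi_{cV_D(x),w}$ for all $x$. For the triple $(D_\sigma,1,1)$ this is the correspondence $A_\sigma$. Indeed, in the description of \cite[Lemma~4.2]{LNT} the invariant vector $\xi=1\otimes\chf_{Y_K}$ generates $A_\sigma$ as a bimodule and satisfies $\langle\xi,a\xi\rangle=\Psi(a)$.

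\begin{theorem}\label{tclass}
Let $E\ne0$ be an almost periodic correspondence of degree $d>0$ from $K$ to $L$, and assume that $E_{x_0}$ has finite length for one $x_0\in\gal_K$. Then $d$ is an integer, and there is a unique finite multiset of triples $(D_j,c_j,w_j)$ of degree $d$ such that
\begin{equation}\label{eclass}
E_x\cong\bigoplus_j\pi_{c_jV_{D_j}(x),w_j}
\end{equation}
for all $x$ in a dense open subset of $\gal_K$. For every $x\in\gal_K$, the representation $E_x$ is contained in the right hand side of \eqref{eclass} and contains each of its summands. Every nonempty finite multiset of triples of degree $d$ arises in this way.
\end{theorem}

\bp
The last assertion follows by taking direct sums of the correspondences just constructed.

Let us show that $d$ is an integer. Take a weight $\lambda$ of $E_{x_0}$ and primes $p_i\leadsto1$. By Lemma~\ref{lsemi}, $\lambda p_i^d$ is a weight of $E_{x_0}$ for large $i$. These weights lie in finitely many cosets of $\Q^*_+$. So there is an infinite set of primes in which $(p/p')^d\in\Q$ for all $p$ and $p'$. By the six exponentials theorem \cite[Chapter~II, \S1]{Lang}, a real number $d$ is rational if $q^d$ is algebraic for three multiplicatively independent $q\in\Q^*_+$. Hence $d$ is rational, and by unique factorization it is an integer.

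\smallskip

If $E_x$ has finite length and $g\in G_K$, then Lemmas~\ref{lsemi} and~\ref{lold} give
$$
\Sigma_{gx}(\lambda)\le\sum_{D\in\Delta_d^g}V_D(g)\Sigma_x(\lambda)\ \ \hbox{for all}\ \ \lambda,
$$
since the finitely many new indices contribute nothing for large primes. By Lemma~\ref{ldisc}, $E_{gx}$ has finite length as well. Thus all the $E_x$ have finite length. Let $m(g)$ be the multiset in $\gal_L\times\R^*_+$ which lists the summands of $E_{gx_0}$. Letting $\gal_L$ act on the first coordinate, we have
\begin{equation}\label{eineq}
m(kg)\le\sum_{D\in\Delta_d^k}V_D(k)\,m(g)\ \ \hbox{for}\ \ g,k\in G_K.
\end{equation}

Consider the finite set of pairs $t=(D_t,v_t)$, where $D_t\in\Delta_d$ and $v_t$ is a point of $m(1)$. Put $f_t(h)=V_{D_t}(h)v_t$ for $h\in G_K\cap G_{D_t}$. By \eqref{eineq} every point of $m(h)$ has the form $f_t(h)$. By Lemma~\ref{lindep}(i) there is a dense open set $O\subset G_K$ such that for $h\in O$ those $f_t(h)$ which are defined are pairwise distinct. For $h\in O$ let $a_t(h)$ be the multiplicity of $f_t(h)$ in $m(h)$, with $a_t(h)=0$ if $f_t(h)$ is not defined.

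Fix any $g\in G_K$. For a pair $t$, a cycle $D\in\Delta_d$ different from $D_t$ and a point $v$ of $m(g)$, consider the closed set of $h\in G_K$ such that $V_D(hg^{-1})v$ and $f_t(h)$ are defined and equal. If it contains both $h$ and $uh$ with $u\in G_M$, then $V_{D-D_t}(u)=1$. So this set is nowhere dense. Removing these finitely many sets from $O$, we get a dense open set $O_g$.

Let $h\in O_g$ and $a_t(h)>0$. In \eqref{eineq} with $k=hg^{-1}$, only the term $D=D_t$ can contain the point $f_t(h)$. Therefore $D_t$ is fixed by both $k$ and $h$, and
\begin{equation}\label{elower}
gD_t=D_t,\ \ \hbox{and}\ f_t(g)\ \hbox{has multiplicity at least}\ a_t(h)\ \hbox{in}\ m(g).
\end{equation}

Now choose $g_1\in O$ such that $m(g_1)$ has the least possible size, and put $a_t=a_t(g_1)$. For $h\in O_{g_1}$ we have $a_t(h)\le a_t$ by \eqref{elower}, so by minimality $a_t(h)=a_t$ for all $t$. For arbitrary $g\in G_K$ apply \eqref{elower} with $h\in O_g\cap O_{g_1}$. We see that if $a_t>0$, then $D_t$ is $G_K$-invariant and $f_t(g)$ belongs to $m(g)$ for every $g$.

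For such $t$ write $v_t=(c_tV_{D_t}(x_0),w_t)$, and take $(D_t,c_t,w_t)$ with multiplicity $a_t$. Then \eqref{eclass} holds on the dense open set $O_{g_1}x_0$, and for every $x$ each summand on the right occurs in $E_x$. Approximating $x$ by points $x_i\in O_{g_1}x_0$ and applying Lemma~\ref{lsemi} with $\fa_i=\OO$, and then Lemma~\ref{ldisc}, we see that $E_x$ is contained in the right hand side of \eqref{eclass}. Uniqueness holds because, by Lemma~\ref{lindep}(i), finitely many distinct triples give distinct summands for all $x$ in a dense open set.

\smallskip

It remains to show that $D$ is nondegenerate whenever $(D,c,w)$ occurs. Assume that $A\cdot D=0$ for a nonzero $A\in\Z[\Omega_K]$; then $A$ has degree zero. Fix $x\in\gal_K$, and let $r$ be the length of $E_x$. Choose $A_0$ such that the cycles $A_l=A_0+lA$, $0\le l\le r$, are effective. They have the same degree $k$, and $B=A_l\cdot D\in\Delta_{kd}$ does not depend on $l$.

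By Lemma~\ref{lindep}(i) we can choose $u\in G_M$ such that the point $z=V_B(u)cV_D(x)$ differs from $V_{B'}(u)y$ for every $B'\in\Delta_{kd}\setminus\{B\}$ and every $y\in\gal_L$ occurring in $\Sigma_x(w)$. Let $p_i\leadsto u$. By Lemma~\ref{lold} the multisets $\Sigma_x(wp_i^{kd})$ converge to $\sum_{B'\in\Delta_{kd}}V_{B'}(u)\Sigma_x(w)$, in which $z$ has multiplicity at most $r$. So $z$ has a clopen neighbourhood $W$ such that
\begin{equation}\label{edim}
\dim\chf_WE_x(wp_i^{kd})\le r\ \ \hbox{for large}\ \ i.
\end{equation}

On the other hand, put $x^{(l)}=V_{A_l}(u)x$. By \eqref{ecomp} we have $cV_D(x^{(l)})=z$, so $E_{x^{(l)}}$ contains $\pi_{z,w}$. Hence there is $\xi_l\in\chf_WE(w)$ such that $\xi_l\otimes\delta_1$ is a unit vector in $E_{x^{(l)}}$. Lemma~\ref{lfrob}, applied to $K$, gives distinct ideals $\fa_{i,0},\dots,\fa_{i,r}$ of norm $p_i^k$ with $[\fa_{i,l}]x\to x^{(l)}$. By Lemma~\ref{lsemi}(ii) the $r+1$ vectors $\xi_l\otimes\delta_{\fa_{i,l}}\in\chf_WE_x(wp_i^{kd})$ are asymptotically orthonormal. This contradicts \eqref{edim}.
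\ep

Call a correspondence \emph{pure} if every $E_x$ has length one. By induction in stages, pure almost periodic equivariant correspondences are closed under tensor products. Call two of them, $E$ and $E'$, \emph{equivalent} if there are $c\in\gal_L$ and $w>0$ such that, for all $x$, $E_x\cong\pi_{y,v}$ implies $E'_x\cong\pi_{cy,wv}$. By \eqref{ekms} this means that they induce the low temperature KMS-states in the same way, up to a Galois symmetry of $A_L$ and the factor $w^{-\beta}$. We can now state our main result.

\begin{theorem}\label{tfull}
Let $E$ be a pure almost periodic equivariant correspondence from $K$ to $L$. Then there are a unique embedding $\sigma\colon K\to L$ and unique $c\in\gal_L$ and $w>0$ such that $E_x\cong\pi_{cV_\sigma(x),w}$ for all $x\in\gal_K$. In particular, with $d=[L:\sigma(K)]$,
$$
(\Ind^U_E\varphi_{d\beta,x})|_{A_L}=w^{-\beta}\frac{\zeta_L(\beta)}{\zeta_K(d\beta)}\,\varphi_{\beta,cV_\sigma(x)}\ \ \hbox{for all}\ \ \beta>1.
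$$
The assignment $\sigma\mapsto A_\sigma$ is a fully faithful functor from the category of number fields to the category of Bost-Connes systems with equivalence classes of pure almost periodic equivariant correspondences as morphisms.
\end{theorem}

\bp
By purity the multiset in Theorem~\ref{tclass} consists of one triple $(D,c,w)$, and then \eqref{eclass} holds for every $x$. By Lemma~\ref{lcycle}(i), $D=D_\sigma$ for a unique $\sigma$. The formula for the induced states is \eqref{ekms}. It follows that every equivalence class contains $A_\sigma$ for exactly one $\sigma$. Equivalence is compatible with tensor products, because the maps $V_\sigma$ are homomorphisms and $V_{\sigma'}V_\sigma=V_{\sigma'\sigma}$.
\ep

When the time scale is left free, the same correspondences detect arithmetic equivalence.

\begin{corollary}
There is a nonzero almost periodic correspondence of some degree from $K$ to $L$, with some $E_x$ of finite length, if and only if the $G_\Q$-module $\Q[\Omega_K]$ embeds into $\Q[\Omega_L]$. Such correspondences exist in both directions if and only if $\zeta_K=\zeta_L$.
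\end{corollary}

\bp
A nondegenerate cycle gives the embedding $A\mapsto A\cdot D$. Conversely, a multiple of any embedding has this form for an invariant cycle $D$. Adding a large multiple of $\sum_\tau\tau$ makes $D$ effective and of positive degree. It keeps $D$ nondegenerate, because it does not change $A\cdot D$ for $A$ of degree zero. So the first assertion follows from Theorem~\ref{tclass}. The second follows since $\zeta_K=\zeta_L$ exactly when the two modules are isomorphic \cite[Section~1]{Per}.
\ep

\begin{remark}\mbox{\ }
\enu{i} Equivalence cannot be replaced by isomorphism in Theorem~\ref{tfull}. A character $\chi$ of $J_K$ defines the automorphism $fu_\fg\mapsto\chi(\fg)fu_\fg$ of $A_K$, and the associated correspondence is equivalent to the identity. If $\chi$ is nontrivial on the totally positive principal ideals, then this automorphism moves the centre of the quotient $C(\cl_+(K))\rtimes J_K$. So it is outer, and the correspondence is not isomorphic to any $A_\sigma$.
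\enu{ii} The proof of Theorem~\ref{tclass} shows that \eqref{eclass} holds at every $x$ at which distinct triples give distinct summands. We do not know whether the multiplicities can drop at the remaining points.
\end{remark}

\bigskip

\section{Homomorphisms of Hecke systems}\label{shecke}

Let $\Gamma\subset\gal_L$ be a finite group, acting on $A_L$ by translations on $Y_L$, and let $q\in C(Y_L)$ be a $\Gamma$-invariant projection which is full in $A_L$. Put $B_L=qA_L^\Gamma q$, with the dynamics inherited from~$A_L$. Besides $A_L$ itself, the algebras of this form include the Hecke C$^*$-algebra $C^*_r(P_L^+,P_\OO^+)$ of the affine group with totally positive multiplicative part \cite[Theorem~2.4]{LNT}. They also include the Hecke C$^*$-algebra $C^*_r(P_L,P_\OO)$ of the full affine group, introduced in \cite{LFr}; see \cite[Proposition~3.3]{LNT}. We now show that these algebras map to the Bost-Connes system of no other field.

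\begin{theorem}\label{thecke}
There is a nonzero $*$-homomorphism $\alpha\colon B_L\to A_K$ such that $\alpha\circ\sigma^L_t=\sigma^K_t\circ\alpha$ for all $t$ if and only if $K\cong L$.
\end{theorem}

\bp
Only necessity needs proof. Averaging over $\Gamma$ makes $A_Lq$ an $A_L$-$B_L$-correspondence, and $E=A_Lq\otimes_\alpha\alpha(q)A_K$ is a nonzero almost periodic correspondence of degree one from $K$ to $L$.

Since $q$ is full, we can write $1=\sum_{k=1}^na_kqb_k$ with $\sigma^L_t(a_k)=\lambda_k^{it}a_k$. The algebra $qA_Lq$ is the closed span of $C(Y_L)B_L$. Fix $x\in\gal_K$, and choose an orthonormal basis of $\pi_x(\alpha(q))\ell^2(J_K^+)$ consisting of joint eigenvectors $v$ of $R_K$ and $qC(Y_L)^\Gamma$. Then $E_x$ is spanned by the weight vectors $a_kfq\otimes v$ with $f\in C(Y_L)$. For fixed $k$ and $v$ such a vector depends only on the restriction of $f$ to one $\Gamma$-orbit. Hence
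$$
\Tr(R^{-\beta})\le|\Gamma|\sum_k\lambda_k^{-\beta}\,\zeta_K(\beta)\ \ \hbox{for}\ \ \beta>1.
$$
By Lemma~\ref{ldisc}, $E_x$ is discrete. Since $\zeta_K$ and $\zeta_L$ both have a simple pole at $1$, we get $Z_x(1)<\infty$. By Proposition~\ref{pcycle} some $\tau\in\Omega_L$ is fixed by $G_K$, so $L$ embeds into $K$.

To compare the degrees, take $\lambda$ with $r=\dim E_x(\lambda)>0$. By Lemma~\ref{lold}(i) the primes $p$ such that a new index contributes to $\Sigma_x(\lambda p)$ satisfy $\sum1/p\le\lambda Z_x(1)<\infty$. So we can choose $p_i\leadsto1$ avoiding them. Then $\dim E_x(\lambda p_i)=r[L:\Q]$ for large $i$, by Lemma~\ref{lold}(ii). Choose $\xi_1,\dots,\xi_r\in E(\lambda)$ such that the vectors $\xi_l\otimes\delta_1$ are orthonormal. By Lemmas~\ref{lfrob} and~\ref{lsemi}(ii), the $r[K:\Q]$ vectors $\xi_l\otimes\delta_\fp\in E_x(\lambda p_i)$, with $\fp\mid p_i$, are asymptotically orthonormal. Thus $[K:\Q]\le[L:\Q]$, and $K\cong L$.
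\ep

\begin{corollary}
Let $\alpha\colon A_L\to A_K$ be a unital $*$-homomorphism intertwining $\sigma^L$ and $\sigma^K$. Then there are a unique isomorphism $\sigma\colon K\to L$ and a unique $c\in\gal_L$ such that $\varphi_{\beta,x}\circ\alpha=\varphi_{\beta,cV_\sigma(x)}$ for all $x\in\gal_K$ and $\beta>1$. In particular, for $\beta>1$ the group of permutations of the extremal KMS$_\beta$-states induced by automorphisms of $(A_K,\sigma^K)$ is $\gal_K\rtimes\Aut(K)$.
\end{corollary}

\bp
By Theorem~\ref{thecke} the fields are isomorphic. For the correspondence $E=A_K$ defined by $\alpha$ we have $E_x=(\pi_x\circ\alpha,R_K)$, so $Z_x=\zeta_K/\zeta_L=1$. Hence $E$ is pure, and Theorem~\ref{tfull} applies with $w=1$. For the last assertion note that both $\gal_K$ and $\Aut(K)$ act on $(A_K,\sigma^K)$.
\ep

\bigskip

\section{Sharpness of the hypotheses}\label{ssharp}

We construct two families of examples by means of Lemma~\ref{lconstr}. Call a function on $J_K^+$, or a subset of $J_K^+$, \emph{finitely determined} if it depends only on $\gcd(\fa,\fm)$ for some $\fm\in J_K^+$. Multiplication by such a function is $\pi_x(f)$ for an element $f\in C(Y_K)$ which does not depend on $x$.

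Let $\rho=\bigoplus_j\pi_{y_j,w_j}$ be a discrete representation of $A_L$. An injective map $\fa\mapsto(j(\fa),\kappa(\fa))$ defines an isometry $T$, which takes $\delta_\fa$ to the vector $\delta_{\kappa(\fa)}$ in the summand $j(\fa)$. Consider the following conditions:
\enu{a} for every $\fm\in J_L^+$ the image of $[\kappa(\fa)]y_{j(\fa)}$ in $Y_{L,\fm}$ is finitely determined;
\enu{b} for every $\fg\in J_L$ there are $\fh\in J_K$ and a finitely determined set $Q$ such that the equalities $j(\fa')=j(\fa)$ and $\kappa(\fa')=\fg\kappa(\fa)$ hold exactly when $\fa\in Q$ and $\fa'=\fh\fa$;
\enu{c} $\log\big(w_{j(\fa)}N(\kappa(\fa))N(\fa)^{-d}\big)$ is a uniform limit of finitely determined functions.

\smallskip\noindent
If they hold, then Lemma~\ref{lconstr} applies with $\rho_x=\rho$. Indeed, by (a) and (b), for locally constant $f$ the operator $T^*\rho(fu_\fg)T$ is the product of $\pi_x(\chf_{Y_K}u_\fh\chf_{Y_K})$ with finitely determined diagonal operators. Condition (c) provides the function $\psi$.

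Our first example shows that the growth rate in Theorem~\ref{tembed} is optimal. It applies, for instance, to the nonisomorphic fields $\Q(\sqrt[8]{3})$ and $\Q(\sqrt[8]{48})$, which have the same zeta function; see \cite{Per} and the introduction of \cite{CM}.

\begin{proposition}
Assume that $\zeta_K=\zeta_L$, so that $[K:\Q]=[L:\Q]$. Let $\theta$ be any function such that $\theta(\beta)\to+\infty$ as $\beta\downarrow1$. Then there is a nonzero almost periodic equivariant correspondence from $K$ to $L$ such that every $E_x$ is discrete and $Z_x(\beta)=O\big(\theta(\beta)|\log(\beta-1)|\big)$ as $\beta\downarrow1$.
\end{proposition}

\bp
Since $\zeta_K=\zeta_L$, we can list the primes of $K$ as $\fp_1,\fp_2,\dots$ and those of $L$ as $\fq_1,\fq_2,\dots$ so that $N(\fp_n)=N(\fq_n)$. Choose $\beta_k\downarrow1$ with $\theta\ge k$ on $(1,\beta_k]$, and an increasing sequence $l_k$ with $\sum_{n\ge l_k}N(\fp_n)^{-\beta_k}\le2^{-k}$. The numbers $t_n=1+\#\{k\mid l_k\le n\}$ tend to infinity, and for $\beta$ near $1$
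\begin{equation}\label{eslow}
\sum_nt_nN(\fp_n)^{-\beta}\le1+(1+\theta(\beta))\sum_nN(\fp_n)^{-\beta}=O\big(\theta(\beta)|\log(\beta-1)|\big).
\end{equation}

Choose ideals $\fm_1\mid\fm_2\mid\cdots$ of $L$, eventually divisible by any given ideal, such that $\fm_n$ involves only $\fq_1,\dots,\fq_n$. Let $C_n\subset\gal_L$ be a set of representatives for $\cl_{\fm_n}(L)$. We let $\fm_n$ grow so slowly that $|C_n|=O(\sqrt{t_n})$. Then choose an increasing function $F\colon\N\to\N$, $F(n)\ge n$, growing so fast that $\prod_{F(k)<n}(1+|C_k|)=O(\sqrt{t_n})$.

For $\fa\in J_K^+$ let $S$ be the set of $n$ such that $\fp_n$ divides $\fa$ exactly once, and write $\fa=\fa_*\prod_{n\in S}\fp_n$. Let $n_1=\min S$, and let $n_{i+1}$ be the least element of $S$ greater than $F(n_i)$, as long as there is one. Put
$$
\fb_i=\prod_{n\in S,\ n_i<n\le F(n_i)}\fq_n,
$$
and let $z_i\in C_{n_i}$ represent the ray class of $\fb_i$. Then $[\fb_i]z_i$ maps to $1$ in $Y_{L,\fm_{n_i}}$. Define
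$$
j(\fa)=(\fa_*,(n_i,z_i)_i),\ \ y_{j(\fa)}=\prod_iz_i,\ \ w_{j(\fa)}=N(\fa_*)\prod_iN(\fp_{n_i}),\ \ \kappa(\fa)=\prod_i\fb_i,
$$
and let $\rho$ be the sum of the $\pi_{y_j,w_j}$ over all values of $j$. The pair $(j(\fa),\kappa(\fa))$ determines $\fa$, and the function in (c) is zero. For $\fm=\fm_n$ the function in (a) depends only on $S\cap[1,F(n)]$, so (a) holds.

In (b) let $\fh$ be obtained from $\fg$ by replacing every $\fq_n$ by $\fp_n$. The two equalities hold exactly when $\fa'=\fh\fa$ is integral and $j(\fh\fa)=j(\fa)$. Suppose that $\fh$ involves only $\fp_1,\dots,\fp_n$. If $\fa$ and $\fh\fa$ have the same pairs $(n_i,z_i)$ with $n_i\le n$, then their remaining pairs also agree. The condition therefore depends only on truncated valuations of $\fa$ at $\fp_1,\dots,\fp_{F(n)}$, and (b) holds.

Finally, $\sum N(\fa_*)^{-1}$ converges, since every prime factor of $\fa_*$ occurs at least twice. Sorting the indices $j$ according to the last $n_i$, we get
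$$
\sum_jw_j^{-\beta}\le\sum_{\fa_*}N(\fa_*)^{-1}\Big(1+\sum_n|C_n|N(\fp_n)^{-\beta}\prod_{F(k)<n}(1+|C_k|)\Big).
$$
Every $E_x$ is a subrepresentation of $\rho$, so the result follows from \eqref{eslow} and Lemma~\ref{ldisc}.
\ep

The second example shows that Theorems~\ref{tembed}, \ref{tclass} and~\ref{tfull} all fail without almost periodicity.

\begin{proposition}\label{pwild}
For all number fields $K$ and $L$ and every real $d>1$ there is a correspondence of degree $d$ from $K$ to $L$ such that $E_x\cong\pi_{1,1}$ for all $x\in\gal_K$. In particular, a pure equivariant correspondence with $Z_x=1$ exists whenever $[L:\Q]>[K:\Q]$.
\end{proposition}

\bp
List the prime power ideals $\fp^k$, $k\ge1$, of $K$ as $\fs_1,\fs_2,\dots$ in order of increasing norm, and put $T_n=N(\fs_n)^d$. Then $n=O(T_n^{1/d})$. Fix $\fm\in J_L^+$ and $0<\varepsilon<1$. By the prime ideal theorem for ray classes, for large $n$ each of the intervals $[(1-\varepsilon)T_n,T_n]$ and $[T_n,(1+\varepsilon)T_n]$ contains the norms of at least a constant times $T_n/\log T_n$ primes of $L$ in the trivial class of $\cl_\fm(L)$. As $d>1$, this is eventually more than $2n$.

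Letting $\fm$ and $\varepsilon$ vary slowly, we can therefore choose pairwise distinct primes $\fq_n^+,\fq_n^-$ of $L$, $n\ge1$, such that $[\fq_n^\pm]\to1$ in $Y_L$ and the errors $\varepsilon_n^\pm=\log(N(\fq_n^\pm)/T_n)$ tend to zero, with $\varepsilon^-_n\le0\le\varepsilon_n^+$ for large $n$. Divide $\N$ into consecutive finite intervals $I_0,I_1,\dots$ such that
$$
-2^{-k}\le\varepsilon_n^-\le0\le\varepsilon^+_n\le2^{-k}\ \ \hbox{for}\ \ n\in I_k,\ k\ge1.
$$

Write $\fa\in J_K^+$ as a product $\prod_{n\in S(\fa)}\fs_n$ of pairwise coprime prime powers. For each $k$ go through $S(\fa)\cap I_k$ in increasing order, choosing a sign for every $n$. Take the sign $-$ if the sum of the errors already chosen in $I_k$ is positive, and the sign $+$ otherwise. Let $\kappa(\fa)$ be the product of the chosen primes $\fq_n^\pm$. We use the injective map $\kappa$ and $\rho=\pi_{1,1}$.

The set $S(\fa)\cap I_k$ is a finitely determined function of $\fa$, and for $k\ge1$ the sum of the errors chosen in $I_k$ has absolute value at most $2^{-k}$. This gives (c). Condition (a) holds because all but finitely many $[\fq_n^\pm]$ map to $1$ in $Y_{L,\fm}$.

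In (b) we may assume that $\fg$ is a product of powers of the $\fq_n^\pm$ with $n\in I=I_0\cup\dots\cup I_k$, since otherwise we take $Q=\emptyset$. Let $\fh$ be obtained from $\fg$ by replacing $\fq_n^\pm$ by $\fs_n$. Then $\kappa(\fa')=\fg\kappa(\fa)$ holds exactly when $\fa'=\fh\fa$ is integral, the sets $S(\fa)$ and $S(\fh\fa)$ agree outside $I$, and the factors of $\kappa(\fh\fa)$ and $\kappa(\fa)$ indexed by $I$ have ratio $\fg$. The second requirement says that for every $\fp$ occurring in $\fh$, the $\fp$-parts of $\fa$ and $\fh\fa$ are each either trivial or indexed by an element of $I$. So all three requirements are finitely determined.

Thus Lemma~\ref{lconstr} applies, and $E_x\cong\pi_{1,1}$ because $\pi_1$ is irreducible.
\ep

\begin{remark}
The inequality $d>1$ is used to provide enough primes of $L$. We do not know whether almost periodicity can be omitted from Theorem~\ref{tfull} for fields of equal degree.
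\end{remark}

\bigskip

\end{document}
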